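# Sharp multiparameter information bounds for quantum models: from Fisher information to Holevo information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Holevo information measures how much a family of quantum states reveals about the parameter that labels it. Its evaluation requires the spectrum of a prior-averaged state, whereas the quantum Fisher information matrix is a local quantity. Bounds relating the two are known for one parameter, but with several parameters the Berry and Uhlmann curvatures prevent a lossless reduction to pure states. We prove the optimal bound in any number of parameters, for mixed states on any separable Hilbert space. It depends only on the prior and on the expected Fisher information matrix of the symmetric logarithmic derivative. For every Gaussian prior and every value of this matrix, it is attained by coherent states. As a consequence, Efroimovich's inequality holds for the Holevo information after adding $\ln(e/2)$ nats per parameter, and this constant cannot be lowered. We also obtain sharp bounds on the relative entropy of asymmetry for all compact connected Lie groups. The proof treats the Uhlmann connection as a gauge field and removes it with the diamagnetic inequality.

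## 1 Introduction

In quantum sensing and communication, a random parameter $\theta\in\mathbb R^d$ with prior density $p$ is encoded in a state $\rho_\theta$. The information carried by the state is the *Holevo information*

$$
\chi=\mathbb E\big[D(\rho_\theta\|\bar\rho)\big],\qquad \bar\rho=\mathbb E[\rho_\theta], \tag{1}
$$

where $D$ is the relative entropy. It bounds the mutual information $I(\theta;Y)$ for the outcome $Y$ of any measurement, and it is an achievable rate under collective decoding [15, 16]. For the orbit of a compact group with its Haar prior, it is the relative entropy of asymmetry [9].

The spectrum of $\bar\rho$ is rarely available, so one would like to control (1) by Fisher information. After a measurement this is classical. Efroimovich's inequality [1, 6] and the Braunstein–Caves inequality [2] give

$$
I(\theta;Y)\le h(p)+\frac12\ln\det\Big(\frac{J+\bar F}{2\pi e}\Big), \tag{2}
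$$

where $h(p)$ is the differential entropy, $J$ is the Fisher information matrix of the prior, and $\bar F$ is the expected quantum Fisher information matrix. See [18] for a recent use in sensing. Inequality (2) is false for $\chi$, already for coherent states.

For a scalar parameter, Górecki, Lu, Macchiavello and Maccone [8] bounded the Holevo information in terms of the quantum Fisher information. For covariant models, Hall and Wiseman [12] and Hall [11] bounded it through the asymmetry and the statistics of the generators. With a single generator, the convex roof theorem [22, 25] allows one to replace its variance by the quantum Fisher information.

One parameter is special because a curve of states can be purified without increasing its Fisher information. In higher dimension the curvature of the Uhlmann connection [23] prevents this. The canonical purification is always available, but it can double the Fisher information, and Remark 3.1 gives a model for which no purification avoids this loss. To our knowledge, the optimal multiparameter bound has remained open.

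Here we determine it. Let $g(x)=(x+1)\ln(x+1)-x\ln x$, and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\operatorname{Cov}(\theta)(J+\bar F)$. We show that

$$
\chi\le\sum_{k=1}^d g\Big(\frac{\sqrt{\lambda_k}-1}{2}\Big)-D(p\|p_G), \tag{3}
$$

where $p_G$ is the Gaussian density with the mean and covariance of $p$. Equality is attained for every Gaussian prior and every $\bar F$. The Fisher information in (3) is that of the symmetric logarithmic derivative, which is the smallest monotone metric [19]. Thus (3) holds for all the other monotone metrics as well.

Several ingredients of the proof are known. Roga, Fannes and Życzkowski [20] bounded $\chi$ by the entropy of a Gram matrix. Dolbeault, Felmer, Loss and Paturel [5] bounded the entropy of a density matrix by its kinetic energy and position density, and Frank and Lieb [7] derived related uncertainty relations from the Gibbs principle and the Golden–Thompson inequality. Our contribution is to run this argument for a *matrix-valued* Schrödinger operator, whose gauge field is the Uhlmann connection and whose potential contains $-\ln\rho_\theta$. The gauge field makes the kinetic energy exactly the Fisher information. The potential subtracts the entropy of $\rho_\theta$ and removes all dependence on the dimension of the Hilbert space. The diamagnetic inequality [13, 14] then eliminates the gauge field.

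Section 2 states the main theorem and its corollaries. Section 3 gives the underlying heat kernel inequality and its application to asymmetry. Section 4 compares the bounds with exact values. The longer proofs are in the appendices.

## 2 Problem statement and main results

A *model* is a map $\theta\mapsto\rho_\theta$ into the density operators of a separable Hilbert space which, in trace norm, is locally Lipschitz and almost everywhere differentiable. Every $C^1$ family is a model, and the rank may vary with $\theta$. The quantum Fisher information matrix is defined by

$$
v^\top F(\theta)v=\sup_{L}\big\{2\operatorname{tr}(L\,\partial_v\rho_\theta)-\operatorname{tr}(\rho_\theta L^2)\big\}, \tag{4}
$$

where $L$ ranges over bounded self-adjoint operators. We always assume that $\bar F=\mathbb E[F(\theta)]$ is finite. When they exist, we write

$$
\Sigma=\operatorname{Cov}(\theta),\qquad J=4\int\nabla\sqrt p\,(\nabla\sqrt p)^\top d\theta .
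$$

Our goal is to find how large $\chi$ can be, given these matrices. Some regularity of the prior is needed. Indeed, suppose that $p$ gives equal mass to $m$ disjoint closed balls in a fixed bounded set, and that the model is constant on each ball, with mutually orthogonal values. Then $\bar F=0$ and $\Sigma$ is bounded, but $\chi=\ln m$.

Put $\varphi(\lambda)=g\big((\sqrt\lambda-1)/2\big)$ for $\lambda\ge1$. This function is continuous and increasing. Three settings are useful to keep in mind.

- **Coherent and Gaussian setting.** Let $p=\mathcal N(0,\Sigma)$ and $F\succeq0$. Let $\rho_\theta$ be the pure state on $L^2(\mathbb R^d)$ with wave function
$$\psi_\theta(y)=(2\pi)^{-d/4}\exp\big(-|y-F^{1/2}\theta|^2/4\big).$$
Its Fisher information matrix is $F$. The state $\bar\rho$ is Gaussian, with position covariance $I+F^{1/2}\Sigma F^{1/2}$, momentum covariance $I/4$, and no cross covariance. The entropy formula for Gaussian states [17] gives
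$$
\chi=\sum_{k=1}^d\varphi(1+s_k), \tag{5}
$$
where the $s_k$ are the eigenvalues of $\Sigma F$.

- **Repeated setting.** The model $\rho_\theta^{\otimes N}$ has Fisher information $NF(\theta)$. The bounds below are therefore explicit for all $N$ and $d$.

- **Covariant setting.** The parameter is a Haar-distributed element of a compact Lie group, acting unitarily on a fixed state. This case is treated in Section 3.2.

**Theorem 2.1 (Main result).** *Let $p$ be a probability density on $\mathbb R^d$ with finite second moment and $\sqrt p\in H^1(\mathbb R^d)$. For any model, the eigenvalues $\lambda_1,\dots,\lambda_d$ of $\Sigma(J+\bar F)$ are at least $1$, and*

$$
\chi\le\sum_{k=1}^d\varphi(\lambda_k)-D(p\|p_G). \tag{6}
$$

*For every nondegenerate Gaussian prior and every $F\succeq0$, equality holds for some model with $\bar F=F$.*

*Proof.* See Appendix D. ∎

The first corollary is the form that (2) takes for the Holevo information.

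**Corollary 1 (Quantum Efroimovich inequality).** *Under the assumptions of Theorem 2.1,*

$$
\chi\le h(p)+\frac12\ln\det\Big(\frac{J+\bar F}{2\pi e}\Big)+d\ln\frac e2 . \tag{7}
$$

*For each $d$, the constant $d\ln(e/2)$ is optimal.*

*Proof.* With $\nu=\sqrt\lambda/2$, concavity of the logarithm gives

$$
\varphi(\lambda)=\int_{\nu-1/2}^{\nu+1/2}(1+\ln t)\,dt\le 1+\ln\nu=\frac12\ln\lambda+\ln\frac e2 . \tag{8}
$$

Insert this in (6) and use $D(p\|p_G)=\frac12\ln\det(2\pi e\Sigma)-h(p)$. The gap in (8) tends to zero as $\lambda\to\infty$, so (5) with $F=NI$ and $N\to\infty$ proves optimality. ∎

The second corollary covers priors with infinite Fisher information, such as a Gaussian restricted to a convex set.

**Corollary 2 (Strongly log-concave priors).** *Suppose that $p$ is the product of a log-concave function and a Gaussian density with covariance $\Sigma_0\succ0$. Let $s_1,\dots,s_d$ be the eigenvalues of $\Sigma_0\bar F$. Then*

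$$
\chi\le\sum_{k=1}^d\varphi(1+s_k)\le\sum_{k=1}^d g(s_k/4). \tag{9}
$$

*Proof.* See Appendix D. ∎

**Remark 2.2 (Weakly informed directions).** The bound (9) has no explicit dependence on $d$, since a direction with $s_k=0$ contributes nothing. As $s\to0$, we have $\varphi(1+s)\sim\frac s4\ln\frac1s$. By (5) this behavior is attained. Hence no linear bound $\chi\le C\operatorname{tr}(\Sigma\bar F)$ holds for Gaussian priors, although it does for classical models.

Our last result in this section concerns the advantage of collective decoding. A measurement whose error matrix is close to the van Trees bound $(J+\bar F)^{-1}$ extracts all but about $0.31$ nats per parameter of the Holevo information.

**Proposition 1 (Quasi-optimality of efficient measurements).** *Under the assumptions of Theorem 2.1, let $Y$ be the outcome of a measurement on $\rho_\theta$. Let $\hat\theta(Y)$ be an estimator with finite error matrix $M=\mathbb E[(\theta-\hat\theta)(\theta-\hat\theta)^\top]$. Then*

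$$
0\le\chi-I(\theta;Y)\le d\ln\frac e2+\frac12\ln\det\big(M(J+\bar F)\big).
$$

*Proof.* The first inequality is Holevo's [15]. Since Gaussians maximize entropy under a second moment constraint, $I(\theta;Y)\ge h(p)-\frac12\ln\det(2\pi eM)$. Subtract this from (7). ∎

## 3 Bounds from heat kernels

### 3.1 A general inequality

We now let the parameter space $\Theta$ and a potential $V$ be one of the following:

1. a compact connected Riemannian manifold without boundary, with $V=0$;
2. $\mathbb R^d$ with an arbitrary inner product, with $V$ a positive definite quadratic form.

Integrals, densities and kernels refer to a fixed multiple of the Riemannian volume. Gradients and $\operatorname{tr}F$ are computed in orthonormal frames. Let $H=-\Delta+V$, let $k_t(x,y)$ be the kernel of $e^{-tH}$, and set

$$
Z=\operatorname{tr}e^{-H}<\infty,\qquad \kappa(x)=k_1(x,x)/Z .
$$

Thus $\kappa$ is the position density of the Gibbs state of $H$.

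**Proposition 2 (Heat kernel bound).** *Consider a model on $\Theta$ and a prior with $\sqrt p\in H^1(\Theta)$, such that*

$$
\mathcal E=\int|\nabla\sqrt p|^2+\mathbb E\Big[\tfrac14\operatorname{tr}F(\theta)+V(\theta)\Big]
$$

*is finite. Then*

$$
\chi+D(p\|\kappa)\le\mathcal E+\ln Z. \tag{10}
$$

*Equality holds for $p=\kappa$ and the pure states $\psi_\theta=k_{1/2}(\cdot,\theta)/\sqrt{k_1(\theta,\theta)}$ in $L^2(\Theta)$.*

*Proof.* See Appendix C. ∎

**Remark 3.1 (Purifications do not suffice).** For any purification $\Psi_\theta$, the scalar argument of [5, 7] gives (10) with the kinetic part of $\mathcal E$ replaced by $\int\|\nabla(\sqrt p\,\Psi)\|^2$. This can be strictly larger for every choice of $\Psi$.

Take the coherent states $|\alpha\rangle$ with $\alpha=\theta_1+i\theta_2$, so that $F=4I$, and take $p=\mathcal N(0,\sigma^2I)$. Every purification satisfies $\sqrt p\,\Psi=|\alpha\rangle\otimes\xi(\theta)$ with $\int\|\xi\|^2=1$. With $a=(-\theta_2,\theta_1)$,

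$$
\int\|\nabla(\sqrt p\,\Psi)\|^2=2+\int\|(\nabla+ia)\xi\|^2\ge4,
$$

because the lowest Landau level for the field $\operatorname{curl}a=2$ has energy $2$. The kinetic part of $\mathcal E$ is only $2+1/(2\sigma^2)$.

### 3.2 Asymmetry under a compact Lie group

Let $G$ be a compact connected Lie group of dimension $d$, with Haar probability measure. Fix an inner product on its Lie algebra and an orthonormal basis $X_1,\dots,X_d$, viewed as left-invariant vector fields. For a real matrix $B\succ0$, put

$$
\Delta_B=\sum_{j,k}B_{jk}X_jX_k,\qquad Z(B)=\operatorname{tr}_{L^2(G)}e^{\Delta_B}.
$$

Let $U$ be a unitary representation of $G$, and let $\rho$ be a state whose orbit $\rho_x=U_x\rho U_x^*$ is $C^1$ in trace norm. Its Fisher information matrix $F$ in the frame $(X_k)$ does not depend on $x$, and we assume that it is finite. The relative entropy of asymmetry is $\mathcal A(\rho)=D(\rho\|\int\rho_x\,dx)$.

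**Proposition 3 (Asymmetry bounds).** *For every $B\succ0$,*

$$
\mathcal A(\rho)\le\tfrac14\operatorname{tr}(BF)+\ln Z(B), \tag{11}
$$

*with equality for a pure state of the regular representation. Moreover,*

$$
\mathcal A(\rho)\le\tfrac12\ln\det(I+F)+C_G, \tag{12}
$$

*where $C_G$ depends only on $G$ and the inner product.*

*Proof.* See Appendix E. ∎

The constant in (12) is uniform over representations and over all ratios between the eigenvalues of $F$. If these eigenvalues are $O(N^{a_1}),\dots,O(N^{a_d})$ in a system of size $N$, with $a_k\ge0$, then $\mathcal A(\rho)\le\frac12(\sum_k a_k)\ln N+O(1)$.

## 4 Illustration

Consider one bosonic mode in a thermal state with mean photon number $n$. Each quadrature has variance $\nu=n+\frac12$. We displace one quadrature ($d=1$) or both ($d=2$) by $\theta\sim\mathcal N(0,s\nu I_d)$. Then $F=\nu^{-1}I_d$ and $\lambda_k=1+s$, while

$$
\chi=g\big(\nu(1+s)^{d/2}-\tfrac12\big)-g(n).
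$$

The table evaluates these formulas at $s=8$, in nats.

| $d$ | $n$ | Right side of (2) | Exact $\chi$ | Bound (6) |
|---|---|---|---|---|
| 1 | 0 | 1.099 | 1.386 | 1.386 |
| 1 | 1 | 1.099 | 1.116 | 1.386 |
| 2 | 0 | 2.197 | 2.502 | 2.773 |
| 2 | 1 | 2.197 | 2.216 | 2.773 |

In every row $\chi$ exceeds the bound for measured information. The third row is the curved model of Remark 3.1. For that model, the ratio of (6) to $\chi$ tends to $1$ as $s\to0$, and their difference tends to $\ln(e/2)$ as $s\to\infty$.

## 5 Conclusion

Under a Gaussian prior, coherent states maximize the Holevo information among all quantum models with a given expected Fisher information matrix. Mixedness and curvature cannot raise this maximum. The same heat kernel inequality gives the optimal quantum form of Efroimovich's inequality and sharp asymmetry bounds for nonabelian groups.

We have not classified the equality cases. It would also be useful to interpolate between (2) and (7) by prescribing a second monotone metric, in which case displaced thermal states are the natural candidates for extremizers.

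## Appendix A. Basic properties of quantum Fisher information

The right side of (4) is the squared dual norm of $L\mapsto\operatorname{tr}(L\partial_v\rho)$ for the Hilbert seminorm $\operatorname{tr}(\rho L^2)^{1/2}$. Hence it is a quadratic form in $v$ whenever it is finite. For a positive definite matrix $\rho$, the supremum is attained at the symmetric logarithmic derivative $L_v$:

$$
\partial_v\rho=\tfrac12(L_v\rho+\rho L_v),\qquad v^\top Fv=\operatorname{tr}(\rho L_v^2),\qquad\operatorname{tr}(\rho L_v)=0 .
$$

For real unit vectors $\psi_\theta$, one has $v^\top Fv=4\|\partial_v\psi_\theta\|^2$.

A channel $\Phi$ cannot increase $F$. Indeed, Kadison's inequality $\Phi^*(L^2)\succeq\Phi^*(L)^2$ gives

$$
2\operatorname{tr}\big(L\,\Phi(\partial_v\rho)\big)-\operatorname{tr}\big(\Phi(\rho)L^2\big)
\le2\operatorname{tr}\big(\Phi^*(L)\partial_v\rho\big)-\operatorname{tr}\big(\rho\,\Phi^*(L)^2\big). \tag{13}
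$$

The next lemma describes Uhlmann's connection [23]. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma 1.** *Let $\rho_\theta$ be a model on $\mathbb C^r$ with $\rho_\theta\succeq\delta I$ for some $\delta>0$. Put $\Psi=\rho^{1/2}$ and*

$$
A_v=\big(\tfrac12\Psi L_v-\partial_v\Psi\big)\Psi^{-1}.
$$

*Almost everywhere, $A_v$ is linear in $v$ and anti-Hermitian, and*

$$
\partial_v\Psi+A_v\Psi=\tfrac12\Psi L_v,\qquad
\|\partial_v\Psi\|_2^2+\|A_v\|_2^2\le C_\delta\,v^\top Fv . \tag{14}
$$

*Proof.* Linearity and the identity in (14) follow from the definition. Since $\partial_v\rho=\Psi\,\partial_v\Psi+(\partial_v\Psi)\Psi$,

$$
\Psi(A_v+A_v^*)\Psi=\tfrac12(\rho L_v+L_v\rho)-\partial_v\rho=0 .
$$

Thus $A_v^*=-A_v$. Writing the formula for $\partial_v\rho$ in an eigenbasis of $\rho$ gives $\|\partial_v\Psi\|_2\le\|\partial_v\rho\|_2/(2\sqrt\delta)$. The estimate in (14) now follows from

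$$
\|\partial_v\rho\|_2\le\|L_v\|_2,\qquad \delta\|L_v\|_2^2\le v^\top Fv,\qquad \|\Psi^{-1}\|_{\rm op}\le\delta^{-1/2}. \qquad∎
$$

## Appendix B. Trace inequalities

Let $(\Theta,V)$ be as in Section 3.1. Let $A$ be a smooth, compactly supported one-form on $\Theta$ with values in the anti-Hermitian $r\times r$ matrices. Denote by $H_A$ the self-adjoint operator on $L^2(\Theta;\mathbb C^r)$ with quadratic form

$$
\int|\nabla u+Au|^2+V|u|^2,\qquad u\in H^1,\quad V^{1/2}u\in L^2 .
$$

We use two classical results.

**Diamagnetic inequality** [13, 14]; see also [10]. For $t>0$, the operator $e^{-tH_A}$ has a matrix kernel satisfying

$$
\|k_t^A(x,y)\|_{\rm op}\le k_t(x,y). \tag{15}
$$

In particular $e^{-H_A/2}$ is Hilbert–Schmidt, so $e^{-H_A}$ is trace class.

**Golden–Thompson inequality** [21, Chapter 8]. If $K$ is self-adjoint and bounded below, $e^{-K}$ is trace class, and $Q$ is bounded and self-adjoint, then

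$$
\operatorname{tr}e^{-K+Q}\le\|e^{-K/2}e^{Q/2}\|_2^2 . \tag{16}
$$

Together they give a bound which depends on neither $A$ nor $r$.

**Lemma 2.** *Let $\rho_\theta\succeq\delta I$ be a measurable family of density matrices on $\mathbb C^r$, with $\delta>0$. Let $f:\Theta\to\mathbb R$ be bounded and measurable, and let $Q$ be multiplication by $\ln\rho_\theta+f(\theta)I$. Then*

$$
\operatorname{tr}e^{-H_A+Q}\le Z\int e^f\kappa .
$$

*Proof.* The operator $Q$ is bounded, and $\|\rho_y^{1/2}\|_2=1$. By (16), (15) and the semigroup property,

$$
\begin{aligned}
\operatorname{tr}e^{-H_A+Q}
&\le\iint\big\|k^A_{1/2}(x,y)\rho_y^{1/2}\big\|_2^2\,e^{f(y)}\,dx\,dy\\
&\le\iint k_{1/2}(x,y)^2e^{f(y)}\,dx\,dy=\int k_1(y,y)e^{f(y)}\,dy . \qquad∎
\end{aligned}
$$

We also need the Gibbs principle. Let $u_1,\dots,u_r$ be orthonormal vectors in the form domain of a self-adjoint operator $K$ that is bounded below. Put $a_j=\langle u_j,Ku_j\rangle$, in the form sense. For any probability vector $q$,

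$$
-\sum_jq_j\ln q_j\le\sum_jq_ja_j+\ln\sum_je^{-a_j}\le\sum_jq_ja_j+\ln\operatorname{tr}e^{-K}. \tag{17}
$$

The first step is positivity of relative entropy. The second is Jensen's inequality $e^{-a_j}\le\langle u_j,e^{-K}u_j\rangle$.

## Appendix C. Proof of Proposition 2

**Reduction to positive definite matrices.** Let $P_n$ be nonzero finite-rank projections increasing strongly to the identity, and let $\tau_n=P_n/\operatorname{tr}P_n$. Define the channels

$$
\Phi_n(\rho)=\Big(1-\frac1n\Big)\Big(P_n\rho P_n+\operatorname{tr}\big((I-P_n)\rho\big)\tau_n\Big)+\frac1n\operatorname{tr}(\rho)\,\tau_n .
$$

The model $\Phi_n(\rho_\theta)$ acts on the range of $P_n$, where it is bounded below by $\tau_n/n$. By (13), its Fisher information is at most $F$.

For every state $\rho$, we have $\Phi_n(\rho)\to\rho$ in trace norm. Relative entropy is jointly lower semicontinuous in this norm [24], so Fatou's lemma gives

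$$
\chi\le\liminf_n\mathbb E\big[D(\Phi_n(\rho_\theta)\|\Phi_n(\bar\rho))\big].
$$

It therefore suffices to prove (10) for a model on $\mathbb C^r$ with $\rho_\theta\succeq\delta I$. In that case $\chi=S(\bar\rho)-\mathbb E[S(\rho_\theta)]$, where $S$ is the von Neumann entropy.

**The energy identity.** Let $\Psi$ and $A$ be as in Lemma 1, and put $W=\sqrt p\,\Psi$. The map $\Psi$ is bounded and locally Lipschitz, so the product rule applies. By (14) and $\mathcal E<\infty$, we have $W\in H^1$, $V^{1/2}W\in L^2$ and $A\in L^2(p)$. Moreover,

$$
\partial_vW+A_vW=(\partial_v\sqrt p)\,\Psi+\tfrac12\sqrt p\,\Psi L_v .
$$

The two terms are orthogonal in the Hilbert–Schmidt inner product, because $\operatorname{tr}(\rho L_v)=0$. Their squared norms are $(\partial_v\sqrt p)^2$ and $\frac14p\,v^\top Fv$. Summing over an orthonormal frame yields

$$
\int\|\nabla W+AW\|_2^2+V\|W\|_2^2=\mathcal E .
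$$

Fix $\varepsilon>0$. Smooth, compactly supported anti-Hermitian one-forms are dense among the anti-Hermitian one-forms in $L^2(p)$. Since $\|\Psi\|_{\rm op}\le1$, we can choose such a form $A'$ with

$$
\int\|\nabla W+A'W\|_2^2+V\|W\|_2^2\le\mathcal E+\varepsilon . \tag{18}
$$

**The entropy bound.** Let $e_1,\dots,e_r$ be an orthonormal eigenbasis of $\bar\rho$, with eigenvalues $q_j>0$. Since $\int W^*W=\bar\rho$, the functions $u_j=q_j^{-1/2}We_j$ are orthonormal in $L^2(\Theta;\mathbb C^r)$. They belong to the form domain of $H_{A'}$.

Take a bounded measurable $f$, and let $Q$ be as in Lemma 2. Then

$$
\sum_jq_j\langle u_j,Qu_j\rangle=\int\operatorname{tr}\big(W^*(\ln\rho+f)W\big)=-\mathbb E[S(\rho_\theta)]+\mathbb E[f].
$$

By (18), we also have $\sum_jq_j\langle u_j,H_{A'}u_j\rangle\le\mathcal E+\varepsilon$. Applying (17) to $K=H_{A'}-Q$, and then Lemma 2, we obtain

$$
S(\bar\rho)\le\mathcal E+\varepsilon+\mathbb E[S(\rho_\theta)]-\mathbb E[f]+\ln Z+\ln\int e^f\kappa .
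$$

Letting $\varepsilon\to0$ gives

$$
\chi+\Big(\mathbb E[f]-\ln\int e^f\kappa\Big)\le\mathcal E+\ln Z .
$$

By the Donsker–Varadhan formula, the supremum of the bracket over bounded measurable $f$ is $D(p\|\kappa)$. This proves (10).

**Equality.** The vectors $\psi_\theta$ are real, have unit norm, and depend smoothly on $\theta$. With $p=\kappa$, we have $\sqrt{p(\theta)}\,\psi_\theta=Z^{-1/2}k_{1/2}(\cdot,\theta)$. Consequently $\bar\rho=e^{-H}/Z$, and

$$
\mathcal E=\frac1Z\iint\big(|\nabla_\theta k_{1/2}(x,\theta)|^2+V(\theta)k_{1/2}(x,\theta)^2\big)\,dx\,d\theta=\frac{\operatorname{tr}(He^{-H})}{Z}.
$$

The states are pure, so $\chi=S(\bar\rho)=\mathcal E+\ln Z$. ∎

## Appendix D. Proof of Theorem 2.1 and Corollary 2

**Proof of Theorem 2.1.** The Cramér–Rao inequality $J\succeq\Sigma^{-1}$ gives $\lambda_k\ge1$. The quantities $\chi$, $\lambda_k$ and $D(p\|p_G)$ are invariant under affine changes of parameter. We may therefore assume that

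$$
\mathbb E[\theta]=0,\qquad\Sigma=I,\qquad J+\bar F=\operatorname{diag}(\lambda_1,\dots,\lambda_d).
$$

Choose $\nu_k>\sqrt{\lambda_k}/2$, so that $\nu_k>1/2$, and set

$$
\beta_k=\ln\frac{\nu_k+1/2}{\nu_k-1/2},\qquad
H=\sum_{k=1}^d\beta_k\Big(-\frac1{2\nu_k}\partial_k^2+\frac{\nu_k}2\theta_k^2\Big). \tag{19}
$$

This operator has the form required in Section 3.1, for the inner product with inverse matrix $B=\operatorname{diag}(\beta_k/2\nu_k)$. Its $k$th summand has eigenvalues $\beta_k(m+\frac12)$, $m\ge0$. Hence

$$
\ln Z=\frac12\sum_k\ln\big(\nu_k^2-\tfrac14\big).
$$

By Mehler's formula, $\kappa$ is a centered Gaussian density with independent coordinates of variance $\coth(\beta_k/2)/(2\nu_k)=1$. Thus $\kappa=p_G$. Finally,

$$
\mathcal E=\sum_k\beta_k\Big(\frac{\lambda_k}{8\nu_k}+\frac{\nu_k}2\Big)\le\sum_k\beta_k\nu_k .
$$

Proposition 2 now gives

$$
\chi+D(p\|p_G)\le\sum_k\Big(\beta_k\nu_k+\tfrac12\ln\big(\nu_k^2-\tfrac14\big)\Big)=\sum_kg\big(\nu_k-\tfrac12\big). \tag{20}
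$$

Letting $\nu_k\downarrow\sqrt{\lambda_k}/2$ proves (6). For a Gaussian prior we have $J=\Sigma^{-1}$, so (5) proves the equality statement. ∎

**Proof of Corollary 2.** We use Caffarelli's contraction theorem [3]. If $\gamma$ is a nondegenerate Gaussian measure on a Euclidean space and $\mu$ is a probability measure with log-concave density relative to $\gamma$, then a $1$-Lipschitz map pushes $\gamma$ forward to $\mu$.

After an affine change of parameter, the Gaussian in the statement is $\gamma=\mathcal N(0,I)$, and $\bar F=\operatorname{diag}(s_k)$. Put $\lambda_k=1+s_k$, and choose $\nu_k$, $H$ and $B$ as above. Caffarelli's theorem, applied with the inner product $B^{-1}$, gives a map $T$ that pushes $\gamma$ to $p$ and is $1$-Lipschitz for this inner product.

The family $z\mapsto\rho_{T(z)}$ is locally Lipschitz. It is differentiable almost everywhere, because $T$ is and the law of $T(z)$ is absolutely continuous. Under the prior $\gamma$, it has the same Holevo information as the original model. Its Fisher information is $\widetilde F(z)=DT(z)^\top F(T(z))DT(z)$.

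The contraction property gives $DT\,B\,DT^\top\preceq B$. Therefore

$$
\mathbb E_\gamma\big[\operatorname{tr}(B\widetilde F)\big]\le\operatorname{tr}(B\bar F).
$$

The energy of this model is thus at most $\sum_k\beta_k\nu_k$, and $D(\gamma\|\kappa)=0$. Proposition 2 and the identity in (20) give $\chi\le\sum_kg(\nu_k-\frac12)$. Letting $\nu_k\downarrow\sqrt{\lambda_k}/2$ proves the first inequality in (9). The second follows from $\sqrt{1+s}-1\le s/2$. ∎

## Appendix E. Proof of Proposition 3

**Proof of (11).** A compact group is unimodular, so $\Delta_B$ is the Laplacian of the left-invariant metric with inverse matrix $B$. Its heat kernel is invariant under left translations. Hence $\kappa$ is the Haar density. Proposition 2 with the Haar prior is exactly (11).

The extremal vectors in Proposition 2 satisfy $\psi_x(y)=\psi_e(x^{-1}y)$. They form an orbit of the left regular representation, which proves the equality statement.

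**Proof of (12).** We show that

$$
Z(B)\le C(\det B)^{-1/2}\qquad\text{for all }0\prec B\preceq I, \tag{21}
$$

with $C$ depending only on $G$ and the inner product. Taking $B=(I+F)^{-1}$ in (11) then gives (12), because $\operatorname{tr}(BF)\le d$. The argument is a variant of the averaging method of Coulhon and Saloff-Coste [4].

After rotating the basis, assume that $B=\operatorname{diag}(b_1,\dots,b_d)$. Consider the map

$$
\Gamma(t)=e^{t_1X_1}\cdots e^{t_dX_d}.
$$

By the inverse function theorem, there are $r_0,c>0$ such that $\Gamma$ is injective on $[-r_0,r_0]^d$, with Jacobian at least $c$ relative to Haar measure. The set of orthonormal bases is compact, so $r_0$ and $c$ can be chosen independently of the basis.

For $0<r\le r_0$, let $t$ be uniformly distributed on $\prod_k[-r\sqrt{b_k},r\sqrt{b_k}]$, and define $M_rf(x)=\mathbb E[f(x\Gamma(t))]$. The law of $\Gamma(t)$ has a density bounded by $c^{-1}(2r)^{-d}(\det B)^{-1/2}$. The squared Hilbert–Schmidt norm of $M_r$ is the squared $L^2$ norm of this density. Therefore

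$$
\|M_r\|_2^2\le c^{-1}(2r)^{-d}(\det B)^{-1/2}. \tag{22}
$$

Right translations are unitary on $L^2(G)$. Telescoping over the factors of $\Gamma$ gives, for smooth $f$,

$$
\|f-M_rf\|\le r\sum_k\sqrt{b_k}\,\|X_kf\|\le r\sqrt d\,\langle f,-\Delta_Bf\rangle^{1/2}.
$$

Let $N(\lambda)$ be the number of eigenvalues of $-\Delta_B$ that do not exceed $\lambda>0$. Take $r=\min\{r_0,(4d\lambda)^{-1/2}\}$. Each corresponding normalized eigenfunction satisfies $\|M_rf\|\ge1/2$. By (22),

$$
N(\lambda)\le4\|M_r\|_2^2\le C'(1+\lambda)^{d/2}(\det B)^{-1/2}.
$$

Since $Z(B)=\int_0^\infty e^{-\lambda}N(\lambda)\,d\lambda$, this proves (21). ∎
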